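# Dynamic time warping by reading a matrix twice: a short proof of the reduction to longest increasing subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Inenaga showed that all substring-to-substring dynamic time warping (DTW) distances between time series of lengths $m$ and $n$, with costs in $\{0,\dots,c\}$, are encoded by increasing subsequences of one sequence of length $O(cmn)$. We give a shorter proof. Write the cost matrix as a string twice, once by rows and once by columns, with the same separator word between lines. One counting argument shows that the longest common subsequence of these strings determines the DTW distance. The textbook conversion from common subsequences to increasing subsequences then gives the theorem, with exactly the original sequence length.

## 1. The theorem

Let $A$ and $B$ be time series of lengths $m$ and $n$. Let $d(i,j)\in\{0,\dots,c\}$ be the cost of aligning $A[i]$ with $B[j]$. Nothing else is assumed about $d$. We take $c\ge1$, since for $c=0$ all distances vanish.

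Let $I=[i_0,i_1]\subseteq[1,m]$ and $J=[j_0,j_1]\subseteq[1,n]$ be nonempty integer intervals. A *warping path* for $I\times J$ is a sequence of cells from the *first corner* $(i_0,j_0)$ to the *last corner* $(i_1,j_1)$. Its steps are $(1,0)$, $(0,1)$ or the *diagonal* step $(1,1)$. The cost $d(P)$ of a path $P$ is the sum of $d$ over its cells. The least such cost, written $\mathrm{DTW}(I,J)$, is the DTW distance between $A[i_0:i_1]$ and $B[j_0:j_1]$.

We write $\mathrm{LCS}(X,Y)$ for the length of a longest common subsequence of strings $X$ and $Y$. We write $\mathrm{LIS}(S;G,H)$ for the length of a longest strictly increasing subsequence of $S$ with positions in $G$ and values in $H$.

**Theorem (Sakai and Inenaga [2, Theorem 2]).** *Let*
$$N=\sum_{i,j}\bigl(c-d(i,j)\bigr)+c(m-1)(n-1)\le 2cmn .$$
*In $O(cmn)$ time one can construct a permutation $S$ of $1,\dots,N$ and arrays $G^-,G^+,H^-,H^+$ such that, for all $I=[i_0,i_1]$ and $J=[j_0,j_1]$,*
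$$\mathrm{DTW}(I,J)=c\,(|I|+|J|-1)-\mathrm{LIS}\bigl(S;\,[G^-(i_0),G^+(i_1)],\,[H^-(j_0),H^+(j_1)]\bigr).$$

The arXiv version of [2] prints $|I|+|J|+1$ in this formula, which is a slip. For $m=n=c=d(1,1)=1$, the sequence is empty and the distance is $1$.

## 2. Previous work and what is new

Sakai and Inenaga first obtained a sequence of length $O(c^2mn)$ [1], and then improved the length to $O(cmn)$ [2]. The proof in [2] is the simplest that I know of. It has five stages:

1. It numbers the points of two interleaved grids in two winding orders, producing a weighted sequence (Definition 1).
2. It characterizes the increasing pairs with no element between them (Lemma 2).
3. It identifies maximal increasing subsequences with warping paths (Lemma 1 and Theorem 1).
4. It enlarges the query ranges so that positions depend only on $I$ and values only on $J$ (Corollary 1).
5. It removes the weights, using a second characterization of maximal increasing subsequences (Lemma 3).

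**The new contribution is the pair of strings in Section 3 and the lemma about them.** All reasoning about DTW is in that lemma. It rests on the fact that $\min(r,s)$ counts two things:

- how many separators can be paired when one string has $r$ of them and the other has $s$;
- how many diagonal steps a path can take while advancing $r$ rows and $s$ columns.

The proof needs no second grid, index formulas, intermediate weighted problem or classification of maximal subsequences. Substring queries need no separate step, because one string depends only on $I$ and the other only on $J$. The bounds are the same as in [2].

Three ideas are borrowed. Rewarding each cell by $c-d(i,j)$ and each diagonal step by $c$ is from [2]. Inserting a common padding symbol to reward diagonal steps is familiar from reductions of edit distance to LCS; see Tiskin's blow-up technique [3] and Kuszmaul [4]. The conversion from LCS to LIS goes back to Hunt and Szymanski [5] (see also [6, §12.5]), and we prove it in full. The proof relies on no cited result.

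## 3. The two strings

Give each cell $(i,j)$ a word $W_{ij}$ of length $c-d(i,j)$, possibly empty. Take one more word $U$ of length $c$, the *separator*. All letters of all these words are distinct. Form the rows and columns
$$X_i=W_{i1}W_{i2}\cdots W_{in},\qquad Y_j=W_{1j}W_{2j}\cdots W_{mj},$$
and join them with separators:
$$X=X_1\,U\,X_2\,U\cdots U\,X_m,\qquad Y=Y_1\,U\,Y_2\,U\cdots U\,Y_n .$$
Let $X_I=X_{i_0}U\cdots UX_{i_1}$ and $Y_J=Y_{j_0}U\cdots UY_{j_1}$ be the substrings spanned by the rows in $I$ and the columns in $J$.

**Lemma.** $\ \mathrm{LCS}(X_I,Y_J)=c\,(|I|+|J|-1)-\mathrm{DTW}(I,J)$.

*Proof.* For a warping path $P$, form the word $Z_P$ by writing the words of its cells in order and inserting $U$ at each diagonal step. Suppose $P$ has $k$ cells and $\delta$ diagonal steps. A diagonal step raises $i+j$ by two and any other step raises it by one, so $k+\delta=|I|+|J|-1$. Hence
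$$|Z_P|=ck-d(P)+c\delta=c\,(|I|+|J|-1)-d(P).$$
It therefore suffices to show that $\mathrm{LCS}(X_I,Y_J)=\max_P|Z_P|$.

($\ge$) The cells of $P$ appear in order in $X_I$. Each diagonal step moves to the next row, so a copy of $U$ lies between its two cells. Thus $Z_P$ is a subsequence of $X_I$, and by symmetry of $Y_J$.

($\le$) Let $Z$ be a common subsequence, and fix an occurrence of it in each string. *Mark* the first corner, the last corner, and every cell that contributes a letter to $Z$. All marked cells lie in $I\times J$. In both strings, all other cells of $I\times J$ and all separators lie between the two corners. So the marked cells and the separator letters of $Z$ come in the same order in both strings, starting and ending with the corners.

Let $(i,j)$ and $(i',j')$ be consecutive marked cells. Their order in $X_I$ gives $i\le i'$, and their order in $Y_J$ gives $j\le j'$. Between them, $X_I$ has $i'-i$ separators and $Y_J$ has $j'-j$. So $Z$ has at most
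$$c\cdot\min(i'-i,\;j'-j)$$
separator letters there. Join $(i,j)$ to $(i',j')$ by $\min(i'-i,\,j'-j)$ diagonal steps followed by straight steps.

Doing this for all consecutive pairs gives a warping path $P$ through every marked cell. The word $Z_P$ contains every cell letter of $Z$ and at least as many separator letters as $Z$. Hence $|Z|\le|Z_P|$. ∎

## 4. Proof of the theorem

A *match* is a pair of positions $(x,y)$ with $X[x]=Y[y]$. Each cell letter gives one match, and each of the $c$ letters of $U$ gives $(m-1)(n-1)$. So there are exactly $N$ matches.

List the matches in lexicographic order of $(x,-y)$, and replace each by its rank in lexicographic order of $(y,-x)$. This is the permutation $S$.

If two matches share a coordinate, the two orders disagree on them. So $(x,y)$ precedes $(x',y')$ in both orders exactly when $x<x'$ and $y<y'$. The increasing subsequences of $S$ are therefore exactly the occurrences of common subsequences of $X$ and $Y$.

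Let $G^-(i)-1$ and $G^+(i)$ count the matches whose $x$ lies in the prefix of $X$ ending just before $X_i$ and just after $X_i$, respectively. Define $H^-(j)$ and $H^+(j)$ in the same way from $y$ and $Y_j$. The matches with $x$ in $X_I$ occupy the positions $[G^-(i_0),G^+(i_1)]$ of $S$. The matches with $y$ in $Y_J$ receive the values $[H^-(j_0),H^+(j_1)]$. So the LIS term in the theorem equals $\mathrm{LCS}(X_I,Y_J)$, and the lemma gives the formula.

Both strings have length $O(cmn)$. Listing the matches letter by letter, radix sorting them twice and taking prefix counts costs $O(cmn)$ time. ∎

**Example.** Take $A=(0,2)$, $B=(0,1,2)$, $d(i,j)=|A[i]-B[j]|$ and $c=2$. With separator `#%`, and a dash for the empty word:

```
costs      words
0 1 2      ab  e  -       X = abe #% fgh
2 1 0      -   f  gh      Y = ab #% ef #% gh
```

The optimal path $(1,1),(2,2),(2,3)$ spells the longest common subsequence `ab#%fgh`. The permutation is $S=(1,2,5,7,3,8,4,6,9,10)$, whose LIS length is $7$. The formula gives $\mathrm{DTW}=2\cdot4-7=1$.

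## 5. Remarks

The proof is complete. These remarks show that it also covers the other features of the reduction in [2].

**Semi-local queries.** By construction, $G^-(1)=H^-(1)=1$ and $G^+(m)=H^+(n)=N$. So prefixes and suffixes of $A$ and $B$ become initial and final ranges of positions and values. This is what [2, §4] needs in order to apply Tiskin's semi-local comparison [3]. Its algorithms for circular, square-root and periodic DTW can therefore use our $S$, with the same bounds.

**The original sequence.** Our permutation can differ from the sequence $S_{A,B}$ of [2], but the same argument proves the formula for that sequence too. For $i,j\ge2$, let $U_{ij}$ be a word of $c$ fresh letters. Replace the separator before row $i$ of $X$ by $U_{in}\cdots U_{i2}$, and the separator before column $j$ of $Y$ by $U_{mj}\cdots U_{2j}$. Call the results $X^*$ and $Y^*$. Definitions 1 and 2 of [2] say precisely that $S_{A,B}[x]$ is the position of the letter $X^*[x]$ in $Y^*$, and that the auxiliary arrays record where the rows and columns begin and end.

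The proof of the lemma applies to $X^*$ and $Y^*$ as follows.

- For ($\ge$), insert $U_{ij}$ at a diagonal step into $(i,j)$.
- For ($\le$), we used only that $Z$ takes at most $c$ letters from each separator. This still holds, because two of the words $U_{ij}$ within one separator appear in the opposite order in the other string.

**Real costs.** In $X^*$ and $Y^*$, replace each $W_{ij}$ by one letter of weight $c-d(i,j)$ and each $U_{ij}$ by one letter of weight $c$. Read "length" as "total weight". The same argument then proves the weighted form of the reduction [2, Corollary 1] for arbitrary real costs in $[0,c]$.
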